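# Exponentially flat, but never exactly flat, Chern bands in step-driven lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how flat a Floquet Chern band can be made by switching periodically among finitely many finite-range hopping Hamiltonians. On the diamond-octagon lattice we construct a drive with $8l+5$ steps that uses only the existing bonds. All four of its quasienergy bands have Chern number $\pm1$. In units of the inverse period, their widths are at most $2.2\sqrt l\,(3-2\sqrt2)^l$ and all four gaps tend to $\pi/2$. We then prove that zero width cannot be reached. For any finite number of steps, in any dimension and with any number of orbitals, an exactly flat Floquet band with a smooth projector is stably trivial, even if other bands cross it. The known no-go theorems do not cover this case, because the Floquet operator generally has infinite range. Finally, we show that our bands retain their population for an exponentially long time when a pulse of the drive is omitted at random.

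## I. Introduction

A flat band (FB) with nonzero Chern number is the lattice counterpart of a Landau level. When its width is small compared with the interaction and the gap, it can host fractional quantum Hall states [1]. Nearly flat Chern bands have been found in many geometries, among them the diamond-octagon lattice with a flux through each diamond [2].

Static models face an obstruction. Chen, Mazaheri, Seidel and Tang proved that an isolated FB of a finite-range Hamiltonian has zero Chern number [3]. Dubail and Read obtained the corresponding statement in every dimension, and Read extended the analysis to all symmetry classes [4]. One must therefore allow infinite-range hopping [5], accept a residual width [6], or let the projector become nonsmooth at band touchings, as in the recent work of Li *et al.* [7].

Periodic driving appears to offer a way out, since evolution under a finite-range Hamiltonian has tails of unbounded range. The static theorem carries over when the Floquet operator itself has finite range. Karle has recently used it in this way, and stresses that this restricts the Floquet operator and not the drive [8]. Exactly flat Floquet bands are well known in anomalous phases, where the Chern numbers vanish [9].

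Nag and Rajak drove the diamond-octagon lattice by switching between two fluxes [10]. They found numerically that the drive enlarges the parameter region in which some of the bands are both topological and nearly flat. They also found that a flat initial band reduces heating under random switching. Their calculation leaves two questions open. How small can the width of a step-driven Chern band be made? Can a well-chosen sequence of steps remove it altogether?

We show that the width of all four bands can be made exponentially small in the number of steps, and that no finite sequence makes a Chern band exactly flat. The construction uses quantum signal processing [11], which has previously been applied to shape dispersions in spin chains and quantum walks [12]. The impossibility proof follows the free-resolution strategy of Ref. [4]. Its new ingredients are a ring containing the exponentials of the step energies, Ax's transcendence theorem [13], and a displacement of the Brillouin zone into complex momenta.

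Section II defines the lattice and the drives. Section III contains the results and their proofs. Section IV discusses implementation, and Sec. V lists what remains open.

## II. The model and the dynamical protocol

The unit cell of the diamond-octagon lattice has four sites A, B, C, D. Its Bloch Hamiltonian is [2,10]

$$
\mathcal H_{\bf k}=\begin{pmatrix}
v_A&t_\theta e^{i\theta}&t_ye^{ik_y}+\lambda&t_\theta e^{-i\theta}\\
t_\theta e^{-i\theta}&v_B&t_\theta e^{i\theta}&t_xe^{ik_x}+\lambda\\
t_ye^{-ik_y}+\lambda&t_\theta e^{-i\theta}&v_C&t_\theta e^{i\theta}\\
t_\theta e^{i\theta}&t_xe^{-ik_x}+\lambda&t_\theta e^{-i\theta}&v_D
\end{pmatrix}.\tag{1}
$$

Here $t_\theta$ and $\lambda$ are the hoppings along the sides and diagonals of a diamond, and $\theta$ is the flux phase. The hoppings $t_x,t_y$ connect neighboring diamonds, and the $v_i$ are on-site energies. We set $\hbar=1$.

More generally, consider $N$ orbitals per cell in $d$ dimensions. A *step drive* applies Hamiltonians $H_1,\dots,H_M$ in turn for fractions $\alpha_1,\dots,\alpha_M$ of the period $T$, so that

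$$
U({\bf k})=e^{-i\alpha_MTH_M({\bf k})}\cdots e^{-i\alpha_1TH_1({\bf k})}.\tag{2}
$$

Each $H_j$ has finite range, meaning that its entries are Laurent polynomials in $z_i=e^{ik_i}$. The periodic protocol of Ref. [10] is the case $M=2$. We write the eigenvalues of $U$ as $e^{-i\varepsilon}$ and measure widths and gaps in the phase $\varepsilon$.

For the construction we order the sites as (A, C, B, D). Pauli matrices $\tau$ act on the choice of pair, (A, C) or (B, D), and Pauli matrices $\sigma$ act within a pair. We use two kinds of steps.

An *inter-cell step* has $t_x=t_y=t$, with all other terms off, and lasts $\pi/4t$. It produces

$$
g(k_y)\oplus g(k_x),\qquad g(k)=\frac{1-i(\sigma_x\cos k-\sigma_y\sin k)}{\sqrt2}.\tag{3}
$$

An *intra-cell step* has $t_x=t_y=0$. The on-site energies and the complex amplitudes on the six bonds of the diamond are chosen freely. These bonds join all pairs of sites, so any constant $4\times4$ unitary is a single intra-cell step, with norm at most $t$ and duration at most $\pi/t$.

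## III. Results

### A. Periodic driving: exponentially flat Chern bands

**Result 1.** *For each integer $l\ge1$ there is a drive of $M=8l+5$ alternating intra-cell and inter-cell steps with one band in each of the four intervals*

$$
\pm\left[\tfrac\pi4,\tfrac\pi4+\delta_l\right],\qquad \pm\left[\tfrac{3\pi}4-\delta_l,\tfrac{3\pi}4\right],\qquad \delta_l=2.2\sqrt l\,(3-2\sqrt2)^l.\tag{4}
$$

*The first two bands have Chern number $\mathcal C$ and the other two have $-\mathcal C$, where $|\mathcal C|=1$.*

The gap-to-width ratio is thus at least $(\pi/2-2\delta_l)/\delta_l$. It exceeds $2\times10^3$ for 45 steps and $10^7$ for 85 steps. We prove the result by finding a two-band Chern problem inside Eq. (3) and using the $\tau$ degree of freedom to flatten it.

*The two-band problem.* Define

$$
W=p\oplus q,\qquad p=g(k_y),\qquad q=e^{-3i\pi\sigma_x/8}\,g(k_x)\,e^{i\pi\sigma_x/8}.
$$

Since $g^\dagger=\sigma_zg\sigma_z$, both $W$ and $W^\dagger$ consist of one inter-cell step between constant unitaries.

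Put $a=(1-\cos k_x)/2$, $b=1-a$, $h=\sin k_x/\sqrt2$, $c=\cos k_y$ and $s=\sin k_y$. Then $q=a-ib\sigma_x+ih\sigma_z$, and multiplication gives $u\equiv q^\dagger p=u_0-i\,{\bf d}\cdot\boldsymbol\sigma$ with

$$
\sqrt2\,u_0=a+bc,\qquad \sqrt2\,{\bf d}=(ac-b+hs,\;hc-as,\;bs+h).\tag{5}
$$

Because $a,b\ge0$ and $a+b=1$, we have $|u_0|\le1/\sqrt2$. The eigenvalues of $u$ are therefore $e^{\mp iE}$ with $E\in[\pi/4,3\pi/4]$ and $\sin E=|{\bf d}|$. The corresponding projectors are $\Pi_\pm=(1\pm\hat{\bf d}\cdot\boldsymbol\sigma)/2$.

To find their Chern numbers, we count the preimages of $\hat{\bf d}=(1,0,0)$. The conditions $d_y=d_z=0$ give $h=-bs$ and $s(a+bc)=0$.

- If $a+bc=0$, then $b>0$ and $\sqrt2d_x=-a^2/b-b-bs^2<0$.
- If $s=0$, then $k_x,k_y\in\{0,\pi\}$, and $d_x>0$ only at $(\pi,0)$.

Near this single preimage, with $k_x=\pi+\kappa$, we have $\sqrt2(d_y,d_z)\simeq(-\kappa/\sqrt2-k_y,\,-\kappa/\sqrt2)$. This linear map is nondegenerate. Hence $\Pi_\pm$ have Chern numbers $\pm\mathcal C$ with $|\mathcal C|=1$.

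*The flattening polynomial.* Let $\mathcal T_l$ be the Chebyshev polynomial, and set

$$
f(x)=\frac1I\int_0^x\big[1+\mathcal T_l(3-4y^2)\big]dy,\tag{6}
$$

with $I$ fixed by $f(1)=1$. This polynomial is odd and has degree $D=2l+1$. It is increasing on $[-1,1]$, so $|f|\le1$ there. On $[1/\sqrt2,1]$ the integrand is at most 2, which gives $1-f\le(2-\sqrt2)/I$.

To bound $I$, note that $\mathcal T_l$ is convex on $[1,3]$ and that $\mathcal T_l'(3)\le l\,\mathcal T_l(3)/\sqrt8$. Therefore

$$
\mathcal T_l(3-4y^2)\ge\mathcal T_l(3)\,(1-\sqrt2\,l\,y^2)\qquad\text{for }0\le y\le1/\sqrt2 .
$$

We integrate up to $y=(2l)^{-1/2}$ and use $\mathcal T_l(3)\ge(3+2\sqrt2)^l/2$. This gives

$$
I\ge\frac{(1-\sqrt2/6)(3+2\sqrt2)^l}{2\sqrt{2l}},
$$

so that $(2-\sqrt2)/I\le\delta_l$. Thus

$$
1-\delta_l\le f(x)\le1\qquad\text{for }1/\sqrt2\le x\le1.\tag{7}
$$

On the circle $|\zeta|=1$, put $x(\zeta)=i(\zeta-\zeta^{-1})/2$. The Fejér–Riesz theorem provides a Laurent polynomial $\beta$, with powers between $-D$ and $D$, such that $|\beta|^2=1-f(x(\zeta))^2$. We define

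$$
G(\zeta)=\begin{pmatrix}f(x(\zeta))&\beta(\zeta)\\-\overline{\beta(\zeta)}&f(x(\zeta))\end{pmatrix}\in SU(2),\tag{8}
$$

acting on the $\tau$ index.

*The step sequence.* With $Z=\mathrm{diag}(1,\zeta)$, there are constant unitaries $R_j$ such that

$$
G(\zeta)=R_0\prod_{j=1}^{D}Z\,R_{2j-1}\,Z^{-1}R_{2j}.\tag{9}
$$

This is the standard factorization of quantum signal processing [11]. We recall its proof because it also determines the pulses.

Let $Q(\eta)=\sum_jQ_j\eta^j$ be $SU(2)$-valued on the unit circle, with powers $j=-\nu,-\nu+2,\dots,\nu$ and $\nu\ge1$. The extreme coefficients of $QQ^\dagger=1$ and $\det Q=1$ give $Q_\nu Q_{-\nu}^\dagger=0$ and $\det Q_{\pm\nu}=0$. Hence some rank-one orthogonal projector $\Pi$ satisfies $Q_\nu(1-\Pi)=Q_{-\nu}\Pi=0$. Multiplying $Q$ on the right by $\eta^{-1}\Pi+\eta(1-\Pi)$ then lowers $\nu$ by one.

Starting from $Q=G(\eta^2)$, we remove $2D$ factors and reach a constant. Each factor is unitarily conjugate both to $\eta^{-1}Z$ and to $\eta Z^{-1}$. Alternating these two choices gives Eq. (9).

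For a matrix $R$ acting on $\tau$, block multiplication shows that $W^\dagger RW=(1\oplus u)R(1\oplus u)^{-1}$. We can therefore substitute $u$ for $\zeta$ in Eq. (9), and take

$$
U=e^{-i\pi\tau_z/4}R_0\prod_{j=1}^{D}W^\dagger R_{2j-1}WR_{2j}
=\sum_\pm e^{-i\pi\tau_z/4}\,G(e^{\mp iE})\otimes\Pi_\pm.\tag{10}
$$

After adjacent constant factors are merged, this has $2D$ inter-cell steps and $2D+1$ intra-cell steps, or $8l+5$ in total.

*The bands.* In the sector $\Pi_\pm$, Eq. (10) is an $SU(2)$ matrix whose eigenphases obey

$$
\cos\varepsilon=\pm f(\sin E)/\sqrt2.\tag{11}
$$

Together with Eq. (7), and the bound $\sin\varepsilon\ge1/\sqrt2$ on $[\pi/4,3\pi/4]$, this gives Eq. (4).

Each eigenvector is the product of a vector in the range of $\Pi_\pm$ and a $\tau$ spinor. The spinor depends on $\bf k$ only through $E$, which ranges over an interval, so it can be chosen continuously and adds no Chern number. This proves Result 1. ∎

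Reference [10] measures flatness by the fraction $F$ of the zone in which the group velocity is below $0.02$, with $t=1$. On $[1/\sqrt2,1]$ we have $f'\le2/I\le(2+\sqrt2)\delta_l$. Equations (5) and (11) then give $|\nabla\varepsilon|\le(2+\sqrt2)\delta_l$. For $l\ge4$, all four Chern bands therefore reach the maximum value $F=1$.

### B. Periodic driving: absence of exactly flat Chern bands

We now allow every drive of the form (2), with no restriction on the durations or the amplitudes.

**Result 2.** *Let $\varepsilon({\bf k})$ be a real constant or a real trigonometric polynomial. Suppose that $P({\bf k})$ is a $C^\infty$ periodic family of rank-$m$ orthogonal projectors with $UP=e^{-i\varepsilon}P$, and that its range is the whole eigenspace for at least one $\bf k$. Then the band $\operatorname{ran}P$ is stably trivial: its direct sum with some trivial bundle is trivial. In particular, all its Chern classes vanish.*

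Every isolated FB, degenerate or not, satisfies these hypotheses. Crossings with other bands are also allowed. Smoothness cannot be weakened to continuity, as the static examples of Ref. [7] show.

Let $\Omega=(\mathbb C\setminus0)^d$ be the space of complex $z_i$, with sheaf of holomorphic functions $\mathcal O$. Let $\mathbb T_{\bf y}=\{|z_i|=e^{y_i}\}$, so that $\mathbb T_0$ is the Brillouin zone. An *algebraic hypersurface* is the zero set of a nonzero Laurent polynomial. We use four known facts.

**(i) Ax's theorem [13].** If holomorphic germs $\phi_1,\dots,\phi_r$ on a complex manifold are $\mathbb Q$-linearly independent modulo constants, then

$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(\phi_1,\dots,\phi_r,e^{\phi_1},\dots,e^{\phi_r})\ge r+\operatorname{rank}(\partial_i\phi_a).
$$

**(ii) Syzygy theorems [14].** A finitely generated module over a polynomial ring over a field has a finite free resolution. Over a regular local ring of dimension $c$, any finite free resolution is the direct sum of one of length at most $c$ and a split exact complex.

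**(iii) The acyclicity lemma [15].** Over a regular local ring of dimension $c$, take a complex of finitely generated free modules in degrees $0,\dots,c$. If its homology in positive degrees has finite length, that homology is zero.

**(iv) Classes of coherent sheaves [16].** On a compact polyhedron in a complex manifold, a coherent sheaf has a class in topological $K$-theory, defined by a resolution by vector bundles. The class is additive in exact sequences and compatible with restriction. For a locally free sheaf it is the class of the bundle.

The union of the $\mathbb T_{\bf y}$ over a cube of $\bf y$ values deformation retracts onto each of them. By (iv), a coherent sheaf $\mathcal G$ on $\Omega$ therefore has a single class $[\mathcal G]\in K^0(T^d)$, which can be evaluated on *any* $\mathbb T_{\bf y}$.

*Step 1: the band as a sheaf.* Append the step $e^{i\varepsilon({\bf k})}$ and absorb the durations into the $H_j$. We may then assume $\varepsilon=0$. The matrix $Y=U-1$ is holomorphic on all of $\Omega$. Let $\mathcal K$ be the coherent sheaf $\ker(Y:\mathcal O^N\to\mathcal O^N)$.

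For real $\bf k$, write $\det(x-Y^\dagger Y)=x^m\chi(x,{\bf k})$. The real-analytic function $\chi(0,{\bf k})$ is not identically zero. We have

$$
\chi(Y^\dagger Y,{\bf k})=\chi(0,{\bf k})P({\bf k})
$$

on a dense set, and hence everywhere. As $P$ is smooth, the Taylor series of $\chi(0,{\bf k})$ at any point divides that of each entry on the left. Formal divisibility of convergent series implies convergent divisibility, by Krull's intersection theorem [14]. So $P$ is real-analytic.

It follows that $P$ extends holomorphically near $\mathbb T_0$. There $YP=0$, and $Y$ has rank $N-m$ on a dense set, so $\mathcal K=P\mathcal O^N$. Consequently $[\mathcal K]=[\operatorname{ran}P]$.

*Step 2: negligible sheaves.* Call a coherent sheaf $\mathcal G$ on $\Omega$ *negligible* if each of its stalks on $\mathbb T_0$ is annihilated by a nonzero Laurent polynomial. We claim that then $[\mathcal G]=0$.

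By compactness, a single nonzero Laurent polynomial $w$ annihilates $\mathcal G$ near $\mathbb T_0$. Consider the exact sequence

$$
0\to\ker w\to\mathcal G\to w\mathcal G\to0 .
$$

The sheaf $w\mathcal G$ vanishes near $\mathbb T_0$, so its class is zero. The sheaf $\ker w$ is supported on $\{w=0\}$. For large $\bf y$ in a generic direction, one monomial of $w$ dominates the others on $\mathbb T_{\bf y}$, and this torus misses the support. The class of $\ker w$ is therefore zero as well.

*Step 3: the exponentials as variables.* Let $K=\mathbb C(z_1,\dots,z_d)$. Let $L$ be the splitting field over $K$ of the characteristic polynomials of all the $H_j$, and put $\gamma=[L:K]$.

The eigenvalues of the $H_j$, together with $z_1,\dots,z_d$, generate a free abelian subgroup of $L/\mathbb C$. Choose a basis $\mu_1,\dots,\mu_r$ made of integer combinations of these generators. The $\mu_a$ are $\mathbb Q$-linearly independent modulo constants, and they are integral over the ring of Laurent polynomials.

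Each $H_j$ is diagonalizable over $L$. Indeed, the square-free part of its characteristic polynomial annihilates it on $\mathbb T_0$, where it is Hermitian, and hence identically. Write $H_j=\sum_\omega\omega\,\Pi_{j\omega}$, where $\Pi_{j\omega}$ has entries in $L$ and $\omega=\sum_an_a\mu_a+c_\omega$ with $n_a\in\mathbb Z$ and $c_\omega\in\mathbb C$. In $Y$, make the replacement

$$
e^{-iH_j}\;\longrightarrow\;\sum_\omega e^{-ic_\omega}X_1^{n_1}\cdots X_r^{n_r}\,\Pi_{j\omega}.
$$

This defines a matrix $\mathsf Y$ over the ring $\mathcal A=L[X_1^{\pm1},\dots,X_r^{\pm1}]$. By (ii) and localization, there is a complex of finitely generated free $\mathcal A$-modules

$$
0\to F_e\to\cdots\to F_2\to F_1=\mathcal A^N\xrightarrow{\ \mathsf Y\ }F_0=\mathcal A^N\tag{12}
$$

that is exact in positive degrees.

Choose $\xi$ with $L=K(\xi)$. Let $\Delta$ be an algebraic hypersurface containing the discriminant locus of $\xi$ and the zeros of the finitely many denominators used below. Near a point outside $\Delta$, the $\gamma$ holomorphic branches of $\xi$ give $\gamma$ embeddings $\iota$ of $L$ into the meromorphic germs. Extend each to $\mathcal A$ by $\iota(X_a)=e^{-i\iota(\mu_a)}$. On every branch, $\iota(\mathsf Y)=Y$.

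*Step 4: a single-valued complex.* For $v\in L$, let $\rho(v)$ be the $\gamma\times\gamma$ matrix over $K$ of multiplication by $v$ in the basis $1,\xi,\dots,\xi^{\gamma-1}$. Extend $\rho$ to $\mathcal A$ by $\rho(X_a)=e^{-i\rho(\mu_a)}$.

Since $\mu_a$ is integral, the characteristic polynomial of $\rho(\mu_a)$ has Laurent polynomial coefficients. By the Cayley–Hamilton theorem, $e^{\mp i\rho(\mu_a)}$ is a polynomial in $\rho(\mu_a)$ whose coefficients are entire functions of those coefficients. Thus every entry of $\rho(v)$, for $v\in\mathcal A$, is a holomorphic function on $\Omega$ divided by a Laurent polynomial.

Locally outside $\Delta$, the Vandermonde matrix of the branches of $\xi$ conjugates $\rho(v)$ to $\mathrm{diag}_\iota\,\iota(v)$. In particular, $\rho(\mathsf Y)=Y\otimes1_\gamma$.

Apply $\rho$ to Eq. (12), and clear the denominators of the other maps by scalar factors. We obtain a complex of free $\mathcal O$-modules on all of $\Omega$, with ranks $\gamma\operatorname{rank}F_i$ and last map $Y\otimes1_\gamma$. Call its homology sheaves $\mathcal H_i$. Locally outside $\Delta$, they are the direct sums of the homologies of the complexes $\iota(F_\bullet)$.

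*Step 5: the $\mathcal H_i$ with $i\ge1$ are negligible.* Let $S$ be the union of their supports. It suffices to show that each irreducible component of $S$ lies in an algebraic hypersurface. Only finitely many components pass through any point, and the analytic Nullstellensatz then supplies an annihilating Laurent polynomial.

Suppose that a component $\Gamma$, of codimension $c$, lies in no algebraic hypersurface. Choose $z\in\Gamma\setminus\Delta$ near which $S$ is smooth and equal to $\Gamma$. Let $\mathcal B$ be the localization of $\mathcal O_z$ at the prime ideal of $\Gamma$. It is a regular local ring of dimension $c$, and its residue field is the field of meromorphic germs on $\Gamma$.

By the identity theorem, no nonzero Laurent polynomial vanishes on the germ of $\Gamma$. Every branch $\iota$ therefore maps $\mathcal A$ into $\mathcal B$. By the choice of $z$, the positive-degree homology of $F_\bullet\otimes_{\mathcal A}\mathcal B$ has finite length on every branch, and is nonzero on some branch. Fix that branch, and let $\mathfrak p\subset\mathcal A$ be the preimage of the maximal ideal of $\mathcal B$.

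The field $L$ embeds in the residue field. Hence the $\mu_a$ remain independent modulo constants when restricted to $\Gamma$. Their Jacobian on $\Gamma$ has rank $d-c$, because each coordinate $z_i$ is a linear combination of them plus a constant. By (i), the fraction field of $\mathcal A/\mathfrak p$ has transcendence degree at least $r+d-c$ over $\mathbb C$, and so at least $r-c$ over $L$. It follows that

$$
\dim\mathcal A_{\mathfrak p}=\operatorname{height}\mathfrak p\le c.\tag{13}
$$

By (ii), $F_\bullet\otimes\mathcal A_{\mathfrak p}$ is the sum of a split exact complex and a free complex of length at most $c$. The same is then true of $F_\bullet\otimes\mathcal B$. By (iii), its positive-degree homology vanishes, which is a contradiction.

*Step 6: the class of the band.* In the complex of Step 4, replace the last two terms by $\ker(Y\otimes1_\gamma)=\mathcal K^{\oplus\gamma}$. The homology of this truncated complex consists of the $\mathcal H_i$ with $i\ge1$, whose classes vanish by Steps 2 and 5. Additivity gives

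$$
\gamma\,[\mathcal K]=\gamma\sum_{i\ge2}(-1)^i\operatorname{rank}F_i,
$$

where integers stand for trivial bundles. The group $K^0(T^d)$ has no torsion. Hence $[\operatorname{ran}P]=[\mathcal K]$ is the class of a trivial bundle, which proves Result 2. ∎

No choice of fluxes, hoppings and durations in the protocol of Ref. [10] can therefore give an isolated, exactly flat Chern band. Adding finitely many further steps does not help.

There is also a uniform consequence. Fix $N$, $M$, the hopping range, an upper bound on $\alpha_jT\|H_j\|$, and a positive lower bound on the gaps. *The width of a band with a nonzero Chern class is then bounded below by a positive constant.* Otherwise, by compactness, a sequence of drives with widths tending to zero would converge to a drive with an isolated FB. The projectors would converge uniformly, so this FB would have a nonzero Chern class, contrary to Result 2. The growth of $M$ in Result 1 is thus unavoidable.

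### C. Aperiodic driving

In the aperiodic protocol of Ref. [10], a binary random variable decides whether a pulse is applied in each period. We treat the last rotation of Eq. (10) in this way. The $n$th period is then

$$
\mathcal U_n=\sum_\pm e^{-i\pi g_n\tau_z/4}\,G(e^{\mp iE})\otimes\Pi_\pm,\qquad g_n\in\{0,1\}.
$$

Every $\mathcal U_n$ commutes with $1\otimes\Pi_\pm$. No particle is ever transferred between the sectors of opposite Chern number at stroboscopic times.

Within a sector, let $\mathcal Q$ be the product of $\Pi_\pm$ and a spectral projector of $\tau_z$. These four projectors have Chern number $\pm1$, and they are the limits of the Floquet bands as $l\to\infty$. Equations (7) and (8) give $\|[\mathcal U_n,\mathcal Q]\|\le\max_{\bf k}|\beta|\le\sqrt{2\delta_l}$. Expanding the commutator of a product, we obtain

$$
\|(1-\mathcal Q)\,\mathcal U_n\cdots\mathcal U_1\,\mathcal Q\|^2\le2\delta_l\,n^2.\tag{14}
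$$

This bounds the probability of leaving the band for every sequence $g_n$. The population therefore survives for at least of order $\delta_l^{-1/2}$ periods, a time exponentially long in $M$.

## IV. Experimental feasibility

Bond-selective periodic drives have been realized in waveguide arrays and optical lattices [17]. Our drive needs no bonds beyond those of Eq. (1), and its Hamiltonian never exceeds $t$ in norm. Its period is at most $(5l+7/2)\pi/t$. In energy units the gaps are therefore at least of order $t/l$, while the gap-to-width ratio grows exponentially.

The intra-cell steps do require more control than a single switchable flux. Individual addressing of the bonds can be avoided, however. The on-site energies and the uniform hopping $t_\theta$ generate the Lie algebra $\mathfrak u(4)$. In a compact connected Lie group, every element is a product of a bounded number of exponentials of any given generators of the Lie algebra [18]. Result 1 thus holds with only the parameters of Eq. (1), at the cost of a constant factor in $M$.

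If each step has operator-norm error at most $\epsilon$, then $U$ changes by at most $M\epsilon$. For small $M\epsilon$, each band widens by at most $\pi M\epsilon$. The useful number of steps consequently grows logarithmically with the available precision.

## V. Conclusion

Step drives can make Chern bands exponentially flat in the number of steps, and they cannot make them exactly flat. The first statement replaces the numerical near-flatness of Ref. [10] by an explicit drive with proven bounds for all four bands. The second extends the static theorems on Chern classes [3,4] to all finite products of evolutions under finite-range Hamiltonians. It also shows that an isolated Chern band of such a drive always has infinitely many harmonics in its dispersion.

We have not shown that the rate in Eq. (4) is optimal, or that it can be reached by switching the flux alone. Our lower bound on the width is not explicit. The impossibility proof does not address $\mathbb Z_2$ invariants, and it makes no claim about drives with infinitely many steps or with general continuous time dependence.
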